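\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\divw}{\bm\nabla\cdot\bm w}

\begin{document}

\title{No Choice of Wigner Flow Makes Anharmonic Quantum Dynamics Liouvillian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Classical Hamiltonian flow preserves phase space volume. Wigner's flow for an anharmonic
quantum oscillator does not, but the dynamics fixes this flow only up to a divergence-free
field, which may be adapted to the state. It is shown that this freedom does not restore
Liouville's theorem. In a confining polynomial potential of degree $2m\geq4$, a pure state
with exponentially decaying energy distribution admits an incompressible flow if and only
if it is stationary. For every other such state, at all but isolated times and for every
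choice of flow, the phase space velocity and its divergence both reach
$\exp(\gamma P^{1+1/m})$ within a large distance~$P$ of the origin. For any smooth
anharmonic potential, both are singular in every flow for an open and dense set of states.
For polynomial oscillators we also derive a universal form of the Wigner function's tails,
which shows that Wigner's own velocity field has infinitely many poles in every eigenstate
and every thermal state.
\end{abstract}

\maketitle

\section{Introduction}

A classical ensemble with density~$\rho$ on phase space, $\bm r=(x,p)$, is carried along
by Hamilton's velocity field~$\bm v$. Its flow is $\bm j=\rho\bm v$, and Liouville's
theorem, $\bm\nabla\cdot\bm v=0$, says that this motion is incompressible.

The Wigner function~$W$ of a quantum system also obeys a continuity
equation~\cite{Wigner32},
\begin{equation}
\partial_tW+\bm\nabla\cdot\bm J=0 ,
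\label{eq:continuity}
\end{equation}
whose flow~$\bm J$ defines the velocity $\bm w=\bm J/W$~\cite{Donoso01,Trahan03}.
Kakofengitis and Steuernagel~\cite{KS14} argued, with Kerr and Morse oscillators as
illustrations, that for Wigner's choice of~$\bm J$ the divergence $\divw$ is generically
non-zero, and unbounded at the zeros of~$W$.

However, Eq.~(\ref{eq:continuity}) does not determine~$\bm J$.
Daligault~\cite{Daligault03} asked whether adding a divergence-free, state-dependent field
can restore $\divw=0$. Kakofengitis, Oliva and Steuernagel~\cite{KOS17} showed that
Wigner's flow is Liouvillian only for potentials at most quadratic, and answered Daligault
in the negative. Their argument keeps the component~$J_x$ fixed and passes to a coherent
initial state; they doubt that changing~$J_x$ could help, since negativity has to form.
Indeed, singularities of~$\bm w$ are needed to turn a positive~$W$ negative~\cite{OKS18}.
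But the existence of an incompressible flow is not a linear condition on the state, and
all non-Gaussian pure states are negative to begin with~\cite{Hudson74}. For a given state
of this kind these arguments leave the question open. So do arguments about the order of
the evolution equation~\cite{OKS18,Limkumnerd26}, because $\bm w$ may depend on the state.

Here we prove lower bounds on $\bm w$ and $\divw$ which hold for \emph{all} solutions
$\bm J$ of Eq.~(\ref{eq:continuity}). For polynomial oscillators they apply to
\emph{every} non-stationary pure state with exponentially decaying energy distribution,
and so decide Daligault's question for this class, state by state. They exclude
incompressible flows, flows of bounded divergence, and even flows whose velocity or
divergence grows exponentially.

In section~\ref{sec:flow} we derive two identities obeyed by all flows.
Section~\ref{sec:stationary} lists the cases with a Liouvillian flow. The main
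result~(\ref{eq:main}) is stated and proved in section~\ref{sec:poly}. Generic states in
arbitrary smooth potentials are treated in section~\ref{sec:general}, and
section~\ref{sec:conclusion} concludes.

\section{Wigner Flow and its Freedom\label{sec:flow}}

We consider one spatial dimension, set $\hbar$ and the mass to unity, and take
$H=p^2/2+U(x)$. The Wigner function of a density matrix~$\varrho$ is
\begin{equation}
W(x,p;t)=\frac1\pi\int_{-\infty}^\infty dy\,f(x,y;t)\,e^{2ipy},
\label{eq:W}
\end{equation}
where $f=\langle x-y|\varrho|x+y\rangle$, so that $f=\Psi^*(x+y)\Psi(x-y)$ for a pure
state. Wigner's own flow~$\bm J^0$ has the components~\cite{Wigner32,KOS17} $J^0_x=pW$ and
\begin{equation}
J^0_p=-\frac1\pi\int_{-\infty}^\infty dy\,\frac{U(x+y)-U(x-y)}{2y}\,f\,e^{2ipy}.
\label{eq:J0}
\end{equation}

By a \emph{flow} we mean any locally integrable field~$\bm J$ which, at the instant
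considered, solves Eq.~(\ref{eq:continuity}) weakly:
\begin{equation}
\int u\,\partial_tW=\int\bm J\cdot\bm\nabla u
\label{eq:weak}
\end{equation}
for all Lipschitz functions~$u$ of compact support. Integrals without a displayed measure
are over $dx\,dp$. The flow may depend on the state in any way, and no condition is
imposed at infinity. For all states used below $W$, $\bm\nabla W$ and $\partial_tW$ are
continuous. On the set $W\neq0$, which is the only place where we evaluate~$\bm w$, one
has~\cite{KS14}
\begin{equation}
\divw=-\frac{\bm J\cdot\bm\nabla W+W\partial_tW}{W^2}.
\label{eq:divw}
\end{equation}

Certain integrals of~(\ref{eq:divw}) are the same for all flows. Let $K$ be a compact
region, and let $D_\delta$ be the part of~$K$ where $W>\delta$. Suppose that $\delta>0$
and that $W<\delta$ on the boundary~$\partial K$. In~(\ref{eq:weak}) take $u=1-\delta/W$
on~$D_\delta$ and $u=0$ elsewhere. With~(\ref{eq:divw}) this gives
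\begin{equation}
\int_{D_\delta}\divw=-\frac1\delta\int_{D_\delta}\partial_tW .
\label{eq:I}
\end{equation}
A hill of~$W$ whose weight is changing, and which is enclosed by a low contour, therefore
forces a large divergence.

The velocity obeys a similar identity. Let $\zeta$ be a smooth function such that
$\zeta=0$ or $W\leq0$ at each point of~$\partial K$. If $\bm w$ is integrable over~$D_0$,
then
\begin{equation}
\int_{D_0}W\,\bm w\cdot\bm\nabla\zeta=\int_{D_0}\zeta\,\partial_tW .
\label{eq:II}
\end{equation}
To see this, take $u=\zeta\min(W/\delta,1)$ on~$D_0$ and $u=0$ elsewhere, and let
$\delta\to0$. The one extra term is the integral of
$\zeta\,(W/\delta)\,\bm w\cdot\bm\nabla W$ over the part of~$K$ where $0<W<\delta$. It
vanishes in the limit by dominated convergence.

Both identities also hold with $(W,\bm J)$ replaced by $(-W,-\bm J)$, which leaves $\bm w$
unchanged. Such truncations are standard in transport theory~\cite{DiPerna89}. For Wigner's
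own flow, related balance laws appear in Ref.~\cite{Bernardini17}, and the flux through a
zero contour is studied in Ref.~\cite{Braasch19}. Our task is to show that suitable hills
exist.

\section{Wigner Flow of Harmonic Oscillators and Stationary States\label{sec:stationary}}

If $U$ is at most quadratic, Eq.~(\ref{eq:J0}) gives $\bm w=(p,-U')$, which is Liouvillian
for every state~\cite{KS14}.

If the state is stationary and $W$ is smooth, then for any potential
\begin{equation}
\bm J=W\,(\partial_pW,-\partial_xW)
\label{eq:contour}
\end{equation}
solves Eq.~(\ref{eq:continuity}), and its velocity is smooth and divergence-free. This is
motion along the contours of~$W$, as proposed by Lee and Scully~\cite{Lee82}. In general it
differs from~$\bm J^0$~\cite{OKS18}. For eigenstates, such as the Morse eigenstate of
Ref.~\cite{KS14}, the singularities of $\divw$ can thus be removed by a change of flow.

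\section{Wigner Flow of Polynomial Oscillators\label{sec:poly}}

Let $U$ be a real polynomial of degree $2m\geq4$ with positive leading coefficient. It may
be asymmetric and have several wells. By choice of units and origins, $U\geq0$ and
\begin{equation}
2U(x)=x^{2m}+{\cal O}(x^{2m-2}).
\label{eq:U}
\end{equation}
The normalized eigenfunctions~$\psi_n$ are taken real. The energies $0<E_0<E_1<\dots$ grow
like $n^{2m/(m+1)}$~\cite{Titchmarsh62}. We consider states with
\begin{equation}
\Tr\big(\varrho\,e^{2\beta H}\big)<\infty\quad\text{for some }\beta>0 ,
\label{eq:class}
\end{equation}
so that $|\varrho_{kn}|\leq Ce^{-\beta(E_k+E_n)}$ in the energy basis. These include all
finite superpositions of eigenstates and all thermal states. Our main result is the
following.

\emph{Let a pure state obey~(\ref{eq:class}) and not be an energy eigenstate. Then, at
each time outside a discrete set, there is a $P_0$ such that every flow satisfies}
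\begin{equation}
\min\Big\{\int_{|\bm r|\leq P}\!|\divw|\,,\int_{|\bm r|\leq P}\!|\bm w|\Big\}
\geq e^{\gamma P^{1+1/m}}
\label{eq:main}
\end{equation}
\emph{for all $P\geq P_0$. The constant $\gamma>0$ depends on~$m$ only.}

The integrals run over $W\neq0$ and may be infinite. Dividing by the area $\pi P^2$ gives
the same bound, with a slightly smaller~$\gamma$, for the suprema of $|\divw|$
and~$|\bm w|$.

We first show that the state enters the tails of~$W$, to leading order, only through one
complex amplitude~$A(t)$ (sections~\ref{sec:eigen} and~\ref{sec:tails}). We then show that
(\ref{eq:main}) holds whenever $A\dot A\neq0$ (section~\ref{sec:growth}), and finally that
$A$ cannot be constant (section~\ref{sec:amplitude}). Only the last step uses purity.

\subsection{Eigenfunctions at large complex argument\label{sec:eigen}}

We use a theorem of Hsieh and Sibuya~\cite{Sibuya75}. For a monic polynomial~$Q$ of
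degree~$2m$, the solution of $\psi''=Q\psi$ which decays along the positive axis is entire
and unique up to a factor. It is a multiple of $z^\nu e^{-S(z)}[1+o(1)]$ as $z\to\infty$,
uniformly in closed subsectors of $|\arg z|<3\pi/(2m+2)$. Here $S'$ is the polynomial part
of the expansion of~$\sqrt Q$ at infinity, and $-\nu-m/2$ is the coefficient of $1/z$ in
that expansion.

For $Q(z)=2U(\pm z)-2E_n$ the energy enters $\sqrt Q$ at order~$z^{-m}$. Since $m\geq2$,
it affects neither $S$ nor~$\nu$, in contrast to the harmonic case. In the sector
${\cal Z}=\{|\arg z|\leq5\pi/(4m+4)\}$ we therefore have
\begin{equation}
\psi_n(\pm z)=c_n^\pm\,Y_\pm(z)\,[1+o(1)],
\label{eq:sibuya}
\end{equation}
with real constants $c_n^\pm\neq0$. The functions $Y_\pm=z^{\nu_\pm}e^{-S_\pm(z)}$ do not
depend on~$n$, the $\nu_\pm$ are real, and $S_\pm=z^{m+1}/(m+1)+\dots$ are real
polynomials.

To sum over~$n$ we need two uniform bounds. Write $l=|z|$, and let $C$ denote constants
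independent of $n$ and~$z$. We claim that, for some~$l_0$,
\begin{align}
|\psi_n(z)|&\leq Ce^{\beta E_n/2}\exp\frac{(l+C)^{m+1}}{m+1},\quad z\in\mathbb C,
\label{eq:B1}\\
|\psi_n(\pm z)|&\leq Ce^{\beta E_n/2}\,|Y_\pm(z)|,\quad z\in{\cal Z},\ l\geq l_0.
\label{eq:B2}
\end{align}

For~(\ref{eq:B1}), put $\Omega(l)=[(l+C)^{2m}+2E_n]^{1/2}$, with $C\geq1$ so large that
$|Q|\leq\Omega^2$. Since $\Omega$ increases, $F=|\psi_n|+|\psi_n'|/\Omega$ obeys
$dF/dl\leq\Omega F$ along every ray from the origin. The value $F(0)$ grows at most like a
power of~$E_n$; this follows from $\|\psi_n\|=1$, $\|\psi_n'\|^2\leq2E_n$ and the
Schr\"odinger equation on~$[0,1]$. Moreover,
\begin{equation}
0\leq\Omega-(l+C)^m\leq\min\big(\sqrt{2E_n},\,E_nl^{-m}\big),
\end{equation}
and the integral of the right-hand side over $l>0$ is
${\cal O}(E_n^{(m+1)/(2m)})=o(E_n)$. This proves~(\ref{eq:B1}). It also shows that $\psi_n$
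and $\psi_n'$ are bounded by $e^{o(E_n)}$ on any fixed circle.

For~(\ref{eq:B2}) we treat the upper sign; the lower follows by reflection. The ratio
$h=\psi_n/\psi_0$ is holomorphic in~$\cal Z$ for large~$l$ and obeys
\begin{equation}
(\psi_0^2h')'=-2(E_n-E_0)\,\psi_0^2\,h .
\label{eq:h}
\end{equation}
On the two edges of~$\cal Z$ we have $\re z^{m+1}=-l^{m+1}/\sqrt2$, so that
$d\ln|Y_+|/dl\geq l^m/2$ for large~$l$. Along an edge, therefore,
$|\psi_0(z)|^2\int_z^\infty|\psi_0|^{-2}|dz'|\leq Cl^{-m}$. We integrate~(\ref{eq:h})
twice, outwards from the point~$z_0$ of modulus~$l_0$, and exchange the order of
integration:
\begin{equation}
|h(z)|\leq|h(z_0)|+C|h'(z_0)|+CE_n\int_{l_0}^{|z|}|h|\,\frac{dl}{l^m}.
\end{equation}
Here $C$ is independent of~$l_0$, for large~$l_0$. By Gronwall's inequality, $|h|$ is at
most the sum of the first two terms times $\exp(CE_nl_0^{1-m})$. Fix $l_0$ with
$Cl_0^{1-m}\leq\beta/4$. Then $|h|\leq Ce^{\beta E_n/2}$ on both edges and on the arc
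$l=l_0$. By~(\ref{eq:sibuya}), $h$ has a finite limit at infinity in~$\cal Z$, so the
maximum principle extends this bound to the interior. This proves~(\ref{eq:B2}), and with
it $|c_n^\pm|\leq Ce^{\beta E_n/2}$.

It follows that $f=\sum_{k,n}\varrho_{kn}(t)\psi_n(x+y)\psi_k(x-y)$ is entire in $x$
and~$y$. When both $y+x$ and $y-x$ tend to infinity in~$\cal Z$, dominated convergence
gives
\begin{align}
f&=Y_+(y+x)\,Y_-(y-x)\,[A(t)+o(1)],
\label{eq:f}\\
A(t)&=\sum_{k,n}\varrho_{kn}(0)\,c_n^+c_k^-\,e^{-i(E_k-E_n)t}.
\label{eq:A}
\end{align}
The same estimates hold for $\partial_tf$, with $\dot A$ in place of~$A$. The amplitude~$A$
is analytic near the real $t$-axis.

\subsection{Tails of the Wigner function\label{sec:tails}}

We now evaluate~(\ref{eq:W}) for $p\to+\infty$ by the saddle-point method. This resembles
Berry's semiclassical construction~\cite{Berry77}, but $\hbar$ and the state stay fixed
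and the saddles are complex. Put
\begin{equation}
p=R^m,\quad x=R\xi,\quad y=R\eta,\quad\alpha=\frac{\pi}{2m},
\end{equation}
and write $2ipy-S_+(y+x)-S_-(y-x)=R^{m+1}\varphi(\eta)$. The function~$\varphi$ is a
polynomial in $\eta$, $\xi$ and $1/R$. At $1/R=0$ it equals
\begin{equation}
\varphi_0(\eta)=2i\eta-\frac{(\eta+\xi)^{m+1}+(\eta-\xi)^{m+1}}{m+1}.
\label{eq:phi}
\end{equation}
For $\xi=0$ this has a saddle at $\eta_0=e^{i\alpha}$, with
$\re\varphi_0''(\eta_0)=-2m\sin\alpha<0$. It continues to a saddle $\eta_s$ of~$\varphi$
which is analytic in $\xi$ and $1/R$ when these are small.

The integrand of~(\ref{eq:W}) takes complex conjugate values at $y$ and~$-y^*$.
By~(\ref{eq:f}) it decays faster than exponentially in horizontal strips. We may therefore
shift the contour to $\im\eta=\im\eta_s$, integrate over $\re\eta\geq0$ only, and take
twice the real part.

We must check that the saddle dominates this half-line. First let $\xi=1/R=0$, and let
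$\eta_1$ be the point of the half-line with argument $\pi/(m+1)$. It lies to the left
of~$\eta_0$, and inside~$\cal Z$. The derivative of $\re\varphi_0$ along the line is
$-2\re\eta^m$. This is positive between $\eta_1$ and~$\eta_0$ and negative
beyond~$\eta_0$. To the right of~$\eta_1$, where (\ref{eq:f}) applies, $\re\varphi_0$ thus
has its only maximum at~$\eta_0$. To the left of~$\eta_1$ we use~(\ref{eq:B1}) instead.
There the logarithm of the integrand's modulus, divided by $R^{m+1}$, is asymptotically at
most
\begin{equation}
\frac{2|\eta_1|^{m+1}}{m+1}-2\sin\alpha=\re\varphi_0(\eta_1)<\re\varphi_0(\eta_0),
\label{eq:left}
\end{equation}
where the equality holds because $\eta_1^{m+1}$ is negative.

These strict inequalities persist for $|\xi|\leq\varepsilon$ and large~$R$, with
$\varepsilon>0$ depending on~$m$ only. The part $\re\eta\leq\re\eta_1$ is then
exponentially negligible. On the remainder, $y\pm x$ lie in~$\cal Z$ and have modulus at
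least of order~$R$. There $\re\varphi(\eta)\leq\re\varphi(\eta_s)-|\eta-\eta_s|^2/C$, by
continuity for bounded~$\eta$ and by the leading term of~(\ref{eq:phi}) for large~$\eta$.
The integral of the modulus is thus comparable to the Gaussian saddle contribution, so the
error in~(\ref{eq:f}) remains $o(1)$ after integration. Laplace's method gives, uniformly
for $|\xi|\leq\varepsilon$,
\begin{equation}
\begin{aligned}
W&=\re\{G\,[A+o(1)]\},\\
\partial_tW&=\re\{G\,[\dot A+o(1)]\},
\end{aligned}
\label{eq:tail}
\end{equation}
where, with $y_s=R\eta_s$,
\begin{equation}
G=\frac2\pi\sqrt{\frac{2\pi R^{1-m}}{-\varphi''(\eta_s)}}\,
Y_+(y_s+x)Y_-(y_s-x)\,e^{2ipy_s}.
\end{equation}
The function~$G$ depends neither on the state nor on time. Reversing~$p$ amounts to
conjugating~$\varrho_{kn}$, so $W(x,-p)$ obeys~(\ref{eq:tail}) with $A$ replaced by~$A^*$.

Absorbing the prefactors into the exponent, we can write
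$G=R^{\mu}\exp[R^{m+1}\sigma(\xi,1/R)]$, with $\mu$ real and $\sigma$ analytic. Its value
at $1/R=0$ is the critical value of~(\ref{eq:phi}), which is even in~$\xi$:
\begin{align}
\sigma(\xi,0)&=\frac{2m}{m+1}\,ie^{i\alpha}-m\,ie^{-i\alpha}\xi^2+{\cal O}(\xi^4)
\nonumber\\
&\equiv b(\xi)\,[\,i-\tau(\xi)\,].
\end{align}
The real functions so defined obey $b(0)=\frac{2m}{m+1}\cos\alpha$ and
\begin{equation}
\tau(\xi)=\tau_0\big[1+(m+1)\xi^2+{\cal O}(\xi^4)\big],\quad\tau_0=\tan\alpha .
\label{eq:tau}
\end{equation}
We reduce $\varepsilon$ until, for $|\xi|\leq\varepsilon$, $b$ is positive and $\tau$
increases strictly with~$|\xi|$.

\subsection{Growth of the velocity and its divergence\label{sec:growth}}

Fix a time at which $A\dot A\neq0$. We use $\xi$ and the phase
$\vartheta=R^{m+1}\im\sigma$ of~$G$ as coordinates. At fixed~$\xi$ we have
$\partial\ln G/\partial(R^{m+1})=\sigma(\xi,0)+o(1)$, and hence
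\begin{align}
\partial_\vartheta\ln|G|&=-\tau(\xi)+o(1),\\
dx\,dp&=\Big[\frac{m}{(m+1)\,b(\xi)}+o(1)\Big]d\xi\,d\vartheta .
\label{eq:area}
\end{align}
For large integers~$j$, put $s=\vartheta+\arg A-2\pi j$ and let $K_j$ be the cell
$|\xi|\leq\varepsilon$, $|s|\leq\pi$. Uniformly on~$K_j$, as $j\to\infty$,
Eq.~(\ref{eq:tail}) reads
\begin{equation}
\begin{aligned}
W&=g_j(\xi)\,e^{-\tau(\xi)s}\,[\cos s+o(1)],\\
\partial_tW&=g_j(\xi)\,e^{-\tau(\xi)s}\,[\re(e^{is}\dot A/A)+o(1)].
\end{aligned}
\label{eq:cell}
\end{equation}
Here $g_j(\xi)=\exp\{-2\pi j[\tau(\xi)+o(1)]\}$ is the value of $|AG|$ at $s=0$.

We choose the contour level
\begin{equation}
\delta_j=\exp[-2\pi j\,\tau(\varepsilon/2)].
\end{equation}
On the sides $s=\pm\pi$ of the cell $W$ is negative. On the sides $\xi=\pm\varepsilon$ we
have $|W|<\delta_j$, since $\tau(\varepsilon)>\tau(\varepsilon/2)$.
Identity~(\ref{eq:I}) therefore applies to $K_j$ with $\delta=\delta_j$.

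By~(\ref{eq:tau}), the weight~$g_j$ has the integral
\begin{equation}
N_j=\int_{-\varepsilon}^{\varepsilon}g_j\,d\xi=\exp\{-2\pi j[\tau_0+o(1)]\},
\end{equation}
and $g_j/N_j$ concentrates at $\xi=0$. For $|\xi|\leq\varepsilon/4$ we have
$\delta_j/g_j\to0$, so the condition $W>\delta_j$ reduces to $|s|<\pi/2$, up to a set
of~$s$ of length~$o(1)$. Using~(\ref{eq:area}), (\ref{eq:cell}) and
\begin{equation}
\int_{-\pi/2}^{\pi/2}e^{(i-\tau_0)s}ds=2e^{-i\alpha}\cos\alpha\,\cosh\frac{\pi\tau_0}{2},
\end{equation}
we find
\begin{equation}
\frac1{N_j}\int_{D_{\delta_j}}\partial_tW\;\longrightarrow\;
\cosh\frac{\pi\tau_0}{2}\,\re\Big(e^{-i\alpha}\frac{\dot A}{A}\Big).
\label{eq:rate}
\end{equation}

For the mirror cells at negative momentum the last factor becomes
$\re(e^{+i\alpha}\dot A/A)$. Because $0<\alpha<\pi/2$ and $\dot A\neq0$, the two factors
cannot both vanish. We work on a side where the limit is non-zero. Then (\ref{eq:I})
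yields, for every flow,
\begin{equation}
\int_{K_j}|\divw|\geq\exp\{2\pi j\,[\tau(\varepsilon/2)-\tau_0+o(1)]\}.
\label{eq:cellbound}
\end{equation}

For the velocity we use~(\ref{eq:II}), with a smooth $\zeta(\xi)$ equal to one for
$|\xi|\leq\varepsilon/2$ and to zero at $|\xi|=\varepsilon$. By the same concentration
argument, $N_j^{-1}\int_{D_0}\zeta\,\partial_tW$ has the limit~(\ref{eq:rate}). The
gradient $\bm\nabla\zeta$ is bounded uniformly in~$j$, and where it is non-zero
$|W|\leq\delta_je^{o(j)}$. So either $\bm w$ is not integrable over~$K_j$, or
$\int_{K_j}|\bm w|$ obeys the lower bound~(\ref{eq:cellbound}) too.

None of the error terms involves~$\bm J$. For large~$j$ the cell $K_j$ lies within a
distance $C_mj^{m/(m+1)}$ of the origin, with $C_m$ depending on~$m$ only. Taking the
largest~$j$ for which this distance is at most~$P$ proves~(\ref{eq:main}) at all times
with $A\dot A\neq0$.

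\subsection{The amplitude is not constant\label{sec:amplitude}}

Since $A$ is analytic, the zeros of $A\dot A$ form a discrete set unless $A$ is constant.
It remains to show that a pure state with constant~$A$ is an eigenstate.

For $\Psi=\sum_na_n\psi_ne^{-iE_nt}$ and real~$t$, Eq.~(\ref{eq:A}) factorizes:
\begin{equation}
A=A_+^*A_-,\qquad A_\pm(t)=\sum_na_nc_n^\pm e^{-iE_nt}.
\end{equation}
For a finite superposition the claim is immediate, because the largest frequency in~$A$
comes from a single pair of levels and $c_n^\pm\neq0$.

In general, $A_\pm$ are holomorphic for $\im t<\beta/2$. Let $E_{\min}$ be the lowest
occupied energy. The functions $B_\pm=e^{iE_{\min}t}A_\pm$ are bounded for
$\im t\leq\beta/4$, and tend uniformly to non-zero constants as $\im t\to-\infty$. Suppose
that $A$ equals a constant~$A_0$. Then $A_0\neq0$, since neither factor vanishes
identically, and
\begin{equation}
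B_-(t)=A_0\big/[B_+(t^*)]^*
\label{eq:reflect}
\end{equation}
continues $B_-$, and with it~$A_-$, meromorphically to the whole plane.

We exclude poles by a device from the classical gap theorems for Dirichlet
series~\cite{Ritt17}. Because $\sum_n1/E_n$ converges, $L(E)=\prod_n(1-E/E_n)$ is entire
and of exponential type zero. By Cauchy's estimates, the power series $L(i\partial_t)$
then acts on holomorphic functions on any open set, continuously under locally uniform
convergence. It annihilates $A_-$ in the lower half-plane, hence everywhere away from the
poles. Integrating by parts on a small circle around a pole~$t_0$ gives
\begin{equation}
0=\oint e^{iEt}L(i\partial_t)A_-\,dt=L(E)\oint e^{iEt}A_-\,dt
\end{equation}
for all~$E$. But the last integral is $e^{iEt_0}$ times a non-zero polynomial in~$E$. So
there is no pole: $B_-$ is entire and $B_+$ has no zeros for $\im t<\beta/2$.

For large~$C$, the function $\ln(C/|B_+|)$ is then positive and harmonic for
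$\im t<\beta/4$. It is bounded when $\im t$ is sufficiently negative, so by Harnack's
inequality it is bounded for all $\im t\leq0$. By~(\ref{eq:reflect}), $B_-$ is bounded in
the upper half-plane as well as in the lower, and is therefore constant. Since all
$c_n^-\neq0$, only one level is occupied. This completes the proof of~(\ref{eq:main}).

The result also holds for a mixed state obeying~(\ref{eq:class}) if some non-zero
coherence $\varrho_{kn}$, $k\neq n$, has a frequency $E_k-E_n$ shared by no other non-zero
coherence. That frequency then survives in~(\ref{eq:A}), so $A$ is not constant.

\subsection{Poles of Wigner's own velocity field\label{sec:poles}}

The tails~(\ref{eq:tail}) also prove, for polynomial oscillators, the existence of the
singularities described in Ref.~\cite{KS14}, including for stationary states.

\emph{Whenever $A\neq0$, the velocity $\bm J^0/W$ and its divergence have infinitely many
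poles on every line of constant $x\neq0$.}

Indeed, by~(\ref{eq:U}) the difference quotient in~(\ref{eq:J0}) is a real, even
polynomial in~$y$ with leading term $mxy^{2m-2}$. The argument of section~\ref{sec:tails}
applies with this extra factor. Since $\eta_0^{2m-2}=-e^{-i\pi/m}$, it gives, at
fixed~$x\neq0$,
\begin{equation}
J^0_p=mx\,R^{2m-2}\re\{G\,[e^{-i\pi/m}A+o(1)]\}.
\label{eq:lag}
\end{equation}
The phase of~$G$ grows without bound, so $W$ has infinitely many zeros on the line. At
these zeros $GA$ is asymptotically imaginary, and
$|J^0_p|=m|x|R^{2m-2}|GA|\,[\sin(\pi/m)+o(1)]$ is non-zero for large~$p$. Both $W$ and
$J^0_p$ are analytic in~$p$. Hence $w_p$ and $\divw=\partial_pw_p$ have poles there.

Every eigenstate qualifies, since $A=c_n^+c_n^-$. So does every thermal state. Davies and
Simon~\cite{Davies84} showed that, for potentials growing like a power greater than two,
the kernel of $e^{-H/T}$ is bounded above and below by positive multiples of
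$\psi_0(x)\psi_0(x')$. With~(\ref{eq:f}) this gives $A>0$. In particular, thermal Wigner
functions of polynomial oscillators take negative values at \emph{every} temperature~$T$.
Thermal negativity has been seen numerically in particular wells~\cite{Liu26}.

\section{Wigner Flow of General Anharmonic Oscillators\label{sec:general}}

Now let $U$ be any smooth potential which is not a polynomial of degree two or less, for
example a Morse potential. Let $X$ be the closure of the smooth, compactly supported
wavefunctions in the norm $\|\Psi\|+\|x\Psi\|+\|\Psi'\|+\|H\Psi\|$. Normalization plays no
role in what follows.

\emph{For an open and dense set of states in~$X$ there is a bounded region of phase space
over which neither $\bm w$ nor $\divw$ is integrable, whatever the flow.}

Call a compact region~$K$ \emph{leaky} if $W>0$ on~$\partial K$, if $\bm\nabla W\neq0$ at
all zeros of $W$ in~$K$, and if
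\begin{equation}
\Gamma=\int_D\partial_tW\neq0,\qquad D=K\cap\{W<0\}.
\end{equation}
Applied to~$-W$, identity~(\ref{eq:I}) shows that the integral of $\divw$ over
$K\cap\{W<-\delta\}$ diverges like $\Gamma/\delta$ as $\delta\to0$.
Identity~(\ref{eq:II}), with $\zeta=1$, shows that an integrable~$\bm w$ would imply
$\Gamma=0$. It thus suffices to show that states with a leaky region form an open and
dense set.

By the Cauchy--Schwarz inequality, $W$, $\bm\nabla W$ and $\partial_tW$ depend
continuously on $\Psi\in X$ in the supremum norm. A regular zero set has measure zero, so
$\Gamma$ varies continuously as well. The set is therefore open.

Next we construct one member. The state $\Phi=(x+ip_0)e^{-x^2/2}$, with $p_0$ real, has
\begin{equation}
W=\pi^{-1/2}e^{-x^2-p^2}\big[x^2+(p-p_0)^2-\tfrac12\big],
\end{equation}
which is negative on a disc~$D$. With $q=\sqrt2\,p_0$, the divergence theorem gives
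\begin{align}
I\equiv\int_D\partial_p^3W
&=\frac{e^{-p_0^2-1/2}}{\sqrt{2\pi}}\int_0^{2\pi}\!d\theta\,\sin\theta\;e^{-q\sin\theta}
\nonumber\\
&\qquad\times(2-4q\sin\theta-4\sin^2\theta)
\nonumber\\
&=-3\sqrt{\pi/e}\;p_0+{\cal O}(p_0^2).
\end{align}
Fix a small $p_0$ with $I\neq0$, and a larger disc $K$ around~$D$. We cut $\Phi$ off
smoothly at large~$|x|$. This changes $W$ and its first three derivatives arbitrarily
little, and so preserves $I\neq0$ and the first two conditions on~$K$.

Choose $x_0$ with $U'''(x_0)\neq0$, and put
$\Phi_\lambda(x)=\lambda^{-1/2}\Phi((x-x_0)/\lambda)$. Its Wigner function is an
area-preserving rescaling of that of~$\Phi$. In $\partial_tW=-\bm\nabla\cdot\bm J^0$ the
kinetic term does not contribute to~$\Gamma$, because $W=0$ on~$\partial D$. Hence
$\Gamma$ for $\Phi_\lambda$ in the potential~$U$ equals $\Gamma$ for~$\Phi$ in the
potential $U(x_0+\lambda x)$. On the support of~$\Phi$ the latter is a cubic
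polynomial~$V$, up to ${\cal O}(\lambda^4)$. This polynomial contributes
$V'\partial_pW-V'''\partial_p^3W/24$ to $\partial_tW$, and the first of these terms
integrates to zero over~$D$. Therefore
\begin{equation}
\Gamma=-\frac{\lambda^3}{24}\,U'''(x_0)\,I+{\cal O}(\lambda^4),
\end{equation}
and for a fixed small $\lambda>0$ the state $\Phi_\lambda$ has a leaky
region~$K_\lambda$.

Finally, let $\Psi$ be any smooth, compactly supported state, and put
\begin{equation}
\Psi_k=\Psi+k^{-3}e^{ikx}\Phi_\lambda .
\end{equation}
Then $\Psi_k\to\Psi$ in~$X$ as $k\to\infty$. The function $k^6\,W_{\Psi_k}(x,p+k)$ equals
$W_{\Phi_\lambda}(x,p)$ plus terms containing~$\Psi$. Up to phase factors and powers
of~$k$, these are Fourier transforms of smooth, compactly supported functions at momenta
$p+k$ and $p+k/2$. On~$K_\lambda$ they vanish, with their derivatives, faster than any
power of~$1/k$. The same holds for the potential term of~$\partial_tW$, which alone
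determines~$\Gamma$. For large~$k$, the region $K_\lambda$ shifted by~$k$ in momentum is
thus leaky for~$\Psi_k$. This proves density.

\section{Conclusion\label{sec:conclusion}}

For evolving anharmonic oscillators, unbounded divergence of the phase space velocity is a
property of the dynamics and does not depend on the flow chosen to describe it. In a
confining polynomial potential of degree four or more, a pure state
obeying~(\ref{eq:class}) either is stationary and admits the Liouvillian
flow~(\ref{eq:contour}), or forces all flows to obey~(\ref{eq:main}). For eigenstates and
thermal states of these oscillators, Wigner's own velocity field has infinitely many
poles, because in the tails $J^0_p$ is out of phase with~$W$ by~$\pi/m$. For arbitrary
smooth anharmonic potentials, generic states have singularities which no flow removes.
Whether the state-by-state classification extends to non-polynomial potentials, and to
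mixed states with coinciding transition frequencies, remains open.

\end{document}
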